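# Heights and Statistics of Rare Intense Events in Two-Dimensional Complex Ginzburg–Landau Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how intense the bursts of the two-dimensional cubic complex Ginzburg–Landau (CGL) equation can be when both dispersion coefficients equal a large number $\alpha$. For every sufficiently large fixed period, the largest amplitude on the global attractor is $\exp(\alpha^{1+o(1)})$. Our lower bound, $\exp(c\alpha/\ln^3\alpha)$, shows that the known exponential upper bounds are attained up to logarithms in the exponent. Along one trajectory on the attractor, the fraction of a unit time window's space-time where $|A|>h$ is at least $c\alpha^{-1}h^{-4}$ up to that height, while on no trajectory does it exceed $\frac32h^{-4}$. Bounds of the same form hold for the long-time amplitude distribution under weak random kicks with no-flux walls, with or without parametric forcing. In these settings a power law replaces the stretched exponential that Kim and Ott fitted at moderate $\alpha$.

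## I. INTRODUCTION

Rogue waves, laser filaments and spikes on a vibrated liquid surface occur far more often than Gaussian statistics would allow. Wave collapse offers one explanation. Solutions of the two-dimensional focusing nonlinear Schrödinger (NLS) equation can become infinite in finite time, and weak dissipation turns each such singularity into a burst of finite height.

Kim and Ott [1] studied these bursts in the model

$$
A_t=\pm A-(1+i\alpha)|A|^2A+(1-i\beta)\Delta A+\delta A^* \tag{1}
$$

on a periodic square of side $L$. The usual CGL model has the plus sign and $\delta=0$. The parametrically forced model has the minus sign and a complex $\delta\ne0$. As in [1], we take $\alpha=\beta$ large. At $\alpha=30$ they fitted the tail of the amplitude distribution by $\exp(-\zeta|A|^{0.8})$. They accounted for this tail by combining the distribution inside one burst with measured burst heights.

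Later simulations by Lushnikov and Vladimirova [2] showed a power-like tail. These authors argued that one collapse contributes a density proportional to $h^{-5}$ up to its peak, and they too took the heights from numerics. Refs. [3,4] treat the one-dimensional quintic analogue, and Ref. [5] gives a formal theory of the arrest of collapse.

The rigorous results on the heights are upper bounds. Bartuccelli *et al.* [6] obtained bounds on the attractor that grow exponentially with the dispersion; see also Mielke [7]. They proposed that these bounds signal "hard turbulence", meaning very large excursions from the mean. We know of no earlier lower bound that grows with $\alpha$.

This paper proves such a lower bound and derives the amplitude tail from it. Section II states the results and proves the upper bounds. Section III follows a single burst through $c\alpha/\ln^3\alpha$ doublings of its height. Section IV shows that such bursts occur on the attractor and computes their statistics. Section V discusses the scope of the results.

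The mechanism is as follows. Gain and loss sustain a periodic array of solitons. Attraction between neighbours gives each soliton slightly more than the critical mass, and the array is unstable. One branch of its unstable manifold collapses, and dissipation acts too slowly to stop the collapse before its height is exponentially large.

## II. AMPLITUDE STATISTICS

For a solution of (1), let

$$
F_T(h)=\frac1{TL^2}\,\big|\{({\bf x},t):0\le t\le T,\ |A({\bf x},t)|>h\}\big|.
$$

This is the tail of the space-time histogram used in [1]. Solutions with $H^1$ data are global, bounded in $H^1$, and smooth for $t>0$ [6].

### A. The usual model

The global attractor $\mathcal A$ consists of the trajectories that are defined and bounded for all real times. Let $H(\alpha,L)=\sup_{\mathcal A}\|A\|_\infty$.

**Theorem 1.** *There are absolute constants $c,C,h_0,L_0,\alpha_0>0$ such that the following hold for $\alpha=\beta\ge\alpha_0$ and $L\ge L_0$.*

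*(a) The largest amplitude satisfies*
$$
\exp(c\alpha/\ln^3\alpha)\le H(\alpha,L)\le (CL)^{C\alpha}.
$$

*(b) Every trajectory in $\mathcal A$ has $F_1(h)\le\frac32h^{-4}$. Some trajectory in $\mathcal A$ has*
$$
F_1(h)\ge c\,\alpha^{-1}h^{-4}\qquad\text{for all }h_0\le h\le\exp(c\alpha/\ln^3\alpha).
$$

Thus, for fixed $L$ and $h=\exp(\alpha^a)$, the largest value of $F_1(h)$ on the attractor is $h^{-4+o(1)}$ if $0<a<1$. It is zero for large $\alpha$ if $a>1$.

### B. Long-time statistics, with or without parametric forcing

Now take either model, any $L>0$, and fields that are even in each coordinate. This is the problem with no-flux walls on a square of side $L/2$.

At the times of a Poisson process of rate $r\in(0,1]$, replace $A$ by $A+Z$. The kicks $Z$ are independent and identically distributed, with mean zero and $\mathbb E\|Z\|_{H^1}^2<\infty$. Their law has full support in the even part of $H^1$. Nondegenerate Gaussian kicks of arbitrarily small variance qualify.

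**Theorem 2.** *There are positive constants $c,C,h_0,\alpha_0$, depending only on $L$, $\delta$ and the law of $Z$, with the following property. For $\alpha=\beta\ge\alpha_0$, every even $H^1$ initial field, and $h_0\le h\le\exp(c\alpha/\ln^3\alpha)$,*
$$
\frac{c\,r}{\alpha}\,h^{-4}\le\liminf_{T\to\infty}\mathbb EF_T(h)\le\limsup_{T\to\infty}\mathbb EF_T(h)\le Ch^{-4}.
$$

For fixed $r$, the long-time moments of $|A|$ of order at most four are therefore bounded uniformly in $\alpha$. Every moment of higher order grows at least like $\exp(\alpha^{1-o(1)})$. No stretched exponential with constants independent of $\alpha$ bounds the tail.

### C. Upper bounds

For a solution of period $\ell$, put $\varepsilon=1/\alpha$ and $u(x,t)=\ell A^*(\ell x,\ell^2t/\alpha)$. On the unit torus,

$$
u_t=i(\Delta u+|u|^2u)+\varepsilon(\mathcal Gu+\Delta u-|u|^2u),\tag{2}
$$

where $\mathcal Gu=\ell^2(\pm u+\delta^*u^*)$. Set $g=\ell^2(1+|\delta|)$, so that $|\mathcal Gu|\le g|u|$.

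We write $(f,f')=\operatorname{Re}\int f^*f'$, $\|f\|=\|f\|_{L^2}$, and

$$
M(u)=\|u\|^2,\qquad E(u)=\tfrac12\|\nabla u\|^2-\tfrac14\|u\|_4^4 .
$$

The positive and negative parts of $E$ are $E_\pm\ge0$. Direct differentiation gives

$$
M_t\le2\varepsilon gM,\qquad
E_t\le\varepsilon\big(g\|\nabla u\|^2+g\|u\|_4^4-\|\Delta u\|^2+\|u\|_6^6\big).\tag{3}
$$

The upper bound in Theorem 1(a) is essentially that of [6]; we include a short proof. Let $\langle\cdot\rangle$ denote the spatial mean and write $A=Re^{i\phi}$. In $p^{-1}\partial_t\langle|A|^p\rangle$, the Laplacian contributes

$$
-\big\langle R^{p-2}\big[(p-1)|\nabla R|^2+R^2|\nabla\phi|^2+\alpha(p-2)R\nabla R\cdot\nabla\phi\big]\big\rangle .
$$

This is nonpositive for $2\le p\le2+2/\alpha$. Hence

$$
p^{-1}\partial_t\langle|A|^p\rangle\le\langle|A|^p\rangle-\langle|A|^{p+2}\rangle,
$$

and $\langle|A|^p\rangle\le1$ on $\mathcal A$. Taking $p=2$ gives $\int_0^1\langle|A|^4\rangle dt\le\frac32$, which proves the upper bound in (b).

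Next take $p=2+2/\alpha$ and $\ell=L\ge1$, so that $\|u\|_p\le L$. The Gagliardo–Nirenberg inequalities give

$$
\|u\|_4^4\le C\|u\|_p^p\|u\|_{H^1}^{2-2/\alpha},\qquad
\|u\|_6^6\le C\|u\|_p^{6-q}\|u\|_{H^2}^{q},
$$

where $q=2(6-p)/(p+2)\le2-1/\alpha$. By Young's inequality and (3),

$$
E_t\le\varepsilon(K-E),\qquad \|u\|_{H^1}^2\le4E+K,\qquad K=(CL)^{C\alpha}.
$$

So $\|u\|_{H^1}^2\le5K$ on $\mathcal A$. The semigroup $e^{t(i+\varepsilon)\Delta}$ maps $L^2$ to $H^{3/2}\subset L^\infty$ with norm at most $C(\varepsilon t)^{-3/4}$ for $t\le1$. Duhamel's formula over a unit time now gives $H\le(CL)^{C\alpha}$.

In Theorem 2, the mass balance, including the kicks, reads

$$
\frac{d}{dt}\mathbb E\|A\|^2\le C-\mathbb E\big(\|A\|_{H^1}^2+\|A\|_4^4\big).\tag{4}
$$

Time averaging and Chebyshev's inequality give the upper bound there.

## III. CHARACTERISTICS OF INDIVIDUAL BURST EVENTS

From now on all fields are even in each coordinate. Subscripts 1 and 2 on a complex field denote its real and imaginary parts.

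### A. The collapsing profile

Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1(\mathbb R^2)$, and let $M_Q=\|Q\|^2$. Define

$$
\Lambda=1+y\cdot\nabla,\qquad S_b(v)=-\Delta v+v-|v|^2v-ib\Lambda v,
$$

$$
\|\xi\|_*^2=\int|\nabla\xi|^2+|\xi|^2e^{-|y|}.
$$

By a weighted Poincaré inequality, $\|\xi\|_*^2$ controls $\int|\xi|^2e^{-c|y|}$ for every $c>0$. We use four published facts.

**(K1)** [8,9] Suppose that $v_n$ is bounded in $H^1(\mathbb R^2)$, that $\|\nabla v_n\|\ge c$, and that $\limsup M(v_n)\le M_Q$ and $\limsup E(v_n)\le0$. Then a subsequence converges in $H^1$, after translations, to a rescaled $Q$ times a phase.

**(K2)** [8] The operator $-\Delta+1-3Q^2$ has one negative eigenvalue, and its kernel is spanned by the $\partial_jQ$. The operator $-\Delta+1-Q^2$ is nonnegative, with kernel spanned by $Q$.

**(K3)** [10] For small $b$ there are radial profiles $Q_b$, of class $C^1$ in $b$, with $Q_0=Q$. For $b\ne0$ they are supported in $|y|\le2/|b|$. As $b\to0$,
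$$
\|e^{|y|/2}(Q_b-Q)\|_{C^3}+\|e^{|y|/2}(\partial_bQ_b+\tfrac i4|y|^2Q)\|_{C^2}\to0 .
$$
The error $\Psi_b=S_b(Q_b)$ and its gradient, with any fixed polynomial weight, are $O(\Gamma)$. Here $\Gamma=e^{-c_0/|b|}$ for some $c_0>0$.

**(K4)** (Spectral property; the published proofs [11] are numerically assisted.) If $\xi$ is even, $\xi_1\perp Q,\Lambda Q$ and $\xi_2\perp\Lambda Q,\Lambda^2Q$, then
$$
\mathcal H(\xi):=\|\nabla\xi\|^2+\int Q\,(y\cdot\nabla Q)(3\xi_1^2+\xi_2^2)\ge c\|\xi\|_*^2 .
$$

Choose smooth even cutoffs on the torus with $\chi^2+\tilde\chi^2=1$, where $\chi=1$ for $|x|\le\frac14$ and $\chi=0$ for $|x|\ge\frac13$. Regard $w=\chi u$ as a function on $\mathbb R^2$. If $w$ is close to a rescaled $Q$ times a phase, we write

$$
w=\frac{e^{i\gamma}}{\lambda}(Q_b+\xi)\Big(\frac x\lambda\Big),\qquad
(\xi,i\Lambda Q_b)=(\xi,\Lambda Q_b)=(\xi,i\Lambda^2Q_b)=0.\tag{5}
$$

At $b=\xi=0$, the Jacobian of these conditions in $(b,\ln\lambda,\gamma)$ is triangular. Up to sign, its diagonal entries are $\frac14\|yQ\|^2$, $\|\Lambda Q\|^2$ and $\|\Lambda Q\|^2$. So the decomposition exists and is locally unique, and $|b|+\|\xi\|_{H^1}$ is at most a constant times the rescaled distance to $Q$.

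Fix a small absolute constant $d_0$ and consider the region

$$
|b|+\|\xi\|_{H^1}\le d_0,\qquad M(u)\le M_Q+d_0,\qquad \lambda^2(1+g+E_+(u))\le d_0.\tag{6}
$$

There the outer mass $m_{\rm out}=\int_{|x|\ge1/4}|u|^2$ is $O(d_0)$. Applying the embedding $W^{1,1}\subset L^2$ to $\tilde\chi|u|^2$ gives

$$
\int\tilde\chi^2|u|^4\le Cm_{\rm out}\big(\|\nabla(\tilde\chi u)\|^2+m_{\rm out}\big).
$$

Splitting the energy with $\chi^2+\tilde\chi^2=1$ and using $1-\chi^4\le2\tilde\chi^2$, we get

$$
E(w)+\tfrac14\|\nabla(\tilde\chi u)\|^2\le E(u)+Cm_{\rm out}.\tag{7}
$$

In particular, $\|u\|_{H^1}\le C/\lambda$ in the region (6).

### B. Evolution of the profile

The next lemma is the local virial estimate of Merle and Raphaël [9,10], localized in the manner of Planchon and Raphaël [12]. We derive it in order to include the dissipative terms. Put

$$
ds=dt/\lambda^2,\qquad \mathfrak r=\Gamma+e^{-c/\lambda}+\varepsilon .
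$$

**Lemma 1.** *Let $u$ solve (2) with $0\le\varepsilon\le1$ and satisfy (6). There is a function $\sigma=\ln\lambda+O(|b|+\|\xi\|_*)$ such that*

$$
|\lambda_s/\lambda+b|\le C(\|\xi\|_*+\mathfrak r),\tag{8}
$$

$$
b_s\ge c\|\xi\|_*^2+c\lambda^2E_-(w)-C\lambda^2E_+(w)-C\mathfrak r,\tag{9}
$$

$$
|\sigma_s+b|\le\tfrac14|b|+C\|\xi\|_*^2+C\mathfrak r.\tag{10}
$$

*Proof.* Put $v=Q_b+\xi$, $a=\lambda_s/\lambda+b$ and $\theta=\gamma_s-1$. Then

$$
v_s=-iS_b(v)+a\Lambda v-i\theta v+\mathcal R .
$$

Here $\mathcal R$ contains the terms with a factor $\varepsilon$, and cutoff terms supported in $|y|\ge1/(4\lambda)$. We have $\|u\|_{H^1}\le C/\lambda$ and $g\lambda^2\le1$. So, after one integration by parts, $\mathcal R$ contributes $O(\mathfrak r)$ against each exponentially decaying test function below.

Differentiating (5) gives a linear system for $(b_s,a,\theta)$ whose matrix is close to the Jacobian above. Hence

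$$
|b_s|+|a|+|\theta|\le C(\|\xi\|_*+\mathfrak r),
$$

which proves (8).

In the equation obtained from $(\xi,i\Lambda Q_b)=0$, the terms containing $a$ and $\theta$ vanish exactly. This follows from (5) and the antisymmetry of $\Lambda$. We also have the scaling identity $(S_b(v),\Lambda v)=2E(v)$. Therefore

$$
\begin{aligned}
\big(\tfrac14\|yQ\|^2+o(1)\big)b_s&=-(S_b(v),\Lambda Q_b)+O(\mathfrak r)\\
&=-2E(v)+(S_b(v),\Lambda\xi)+O(\mathfrak r),
\end{aligned}
$$

where $o(1)$ refers to $d_0\to0$.

Expand $S_b(Q_b+\xi)$ and integrate by parts. The linear part contributes $\mathcal H(\xi)+o(1)\|\xi\|_*^2$. The higher terms are $O(\|\xi\|\,\|\xi\|_*^2)$, because $\|\xi\|_4^2\le C\|\xi\|\|\nabla\xi\|$. Thus

$$
(S_b(v),\Lambda\xi)=\mathcal H(\xi)+o(1)\|\xi\|_*^2+O(\Gamma).
$$

To apply (K4) we must control $(\xi_1,Q)$. We have

$$
2E(Q_b)=(\Psi_b,\Lambda Q_b)=O(\Gamma),\qquad E'(Q_b)=\Psi_b-Q_b+ib\Lambda Q_b .
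$$

Expanding the energy and using (5) gives

$$
(\xi,Q_b)=-E(v)+O(\|\xi\|_*^2+\Gamma).
$$

The other three scalar products in (K4) are $O(|b|\|\xi\|_*)$. Hence

$$
\mathcal H(\xi)\ge c\|\xi\|_*^2-CE(v)^2-C\Gamma .
$$

Since $E(v)=\lambda^2E(w)$ is $O(d_0)$, (9) follows.

Finally let $J=(v-Q,|y|^2Q)$. We use

$$
(-\Delta+1-Q^2)(|y|^2Q)=-4\Lambda Q,\qquad (\Lambda Q,|y|^2Q)=-\|yQ\|^2,
$$

together with $(\xi_2,\Lambda Q)=O(|b|\|\xi\|_*)$. They give

$$
J_s=-a\|yQ\|^2+O(|b|\|\xi\|_*+\|\xi\|_*^2+\mathfrak r).
$$

So $\sigma=\ln\lambda+J/\|yQ\|^2$ satisfies (10). ∎

### C. The height of a burst

**Proposition 1.** *There is an absolute constant $d_1>0$ with the following property. Let $b_0>0$ and $\alpha\ge\alpha_0(b_0)$. Suppose that at $t=0$*

$$
\begin{gathered}
|b|+\|\xi\|_{H^1}<d_1,\qquad M(u)<M_Q+d_1,\\
b>b_0,\qquad \lambda^2(1+g+E_+(u))<d_1b^2.
\end{gathered}\tag{11}
$$

*Then, for some $t_*\le C\lambda(0)^2\ln\alpha$,*

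$$
\big|\{(x,t):0\le t\le t_*,\ |u|>h\}\big|\ge ch^{-4}\tag{12}
$$

*whenever $C/\lambda(0)\le h\le\exp(c\alpha/\ln^3\alpha)$.*

*Proof.* In the region (6), the inequality (3) and the bound $\|u\|_{H^1}\le C/\lambda$ give $E(u)_s\le C\varepsilon\lambda^{-2}$. Define

$$
\mathcal E(s)=1+g+E_+(u(0))+C\varepsilon\int_0^s\lambda^{-2}ds',
$$

$$
\rho=\sigma-C_1b,\qquad \kappa=e^{2\rho}\mathcal E .
$$

Here $C_1$ is a fixed constant, large enough that $C_1$ times (9) absorbs the term $\|\xi\|_*^2$ in (10).

The quantities $e^\rho$ and $\lambda$ agree within a factor of two. By (7), $\lambda^2E_+(w)+e^{-c/\lambda}\le C\kappa$. While $b>0$, Lemma 1 therefore gives

$$
b_s\ge-C_2(\kappa+\Gamma+\varepsilon),\qquad
\rho_s\le-\tfrac34b+C(\kappa+\Gamma+\varepsilon).\tag{13}
$$

Put $N=b^2-2C_2\kappa$. Define $N_*=c_0^2/(2\ln^2\alpha)$, so that $\Gamma\le\varepsilon$ when $b^2\le2N_*$. Consider the maximal interval on which (6) holds together with

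$$
b>0,\qquad 2C_2\kappa\le N,\qquad N\ge N_*/2.\tag{14}
$$

For small $d_1$ and large $\alpha$, these inequalities are strict initially, and $N(0)>N_*$.

On this interval $N\le b^2\le2N$. Also $\Gamma+\varepsilon$ is much smaller than $b^3$, because $c/\ln\alpha\le b\le d_0$. Hence (13) gives

$$
\rho_s\le-b/2,\qquad \kappa_s\le-b\kappa+C\varepsilon .
$$

The terms in $b\kappa$ now cancel in the derivative of $N$:

$$
N_s\ge-2C_2b(\kappa+\Gamma+\varepsilon)+2C_2b\kappa-C\varepsilon\ge-C_3(\Gamma+\varepsilon).\tag{15}
$$

We check that the interval cannot end before $s_*=N_*/(4C_3\varepsilon)$.

- Whenever $N\le N_*$, (15) gives $N_s\ge-2C_3\varepsilon$. Thus $N>N_*/2$ for $s<s_*$, and $b$ stays positive.
- If $N=2C_2\kappa$, then $(N-2C_2\kappa)_s\ge bN-C(\Gamma+\varepsilon)>0$. So the second inequality in (14) stays strict.
- Since $\rho_s\le-c/\ln\alpha$, the elapsed time $t=\int\lambda^2ds$ is at most $C\lambda(0)^2\ln\alpha$. By (3) and $g\lambda(0)^2\le1$, we get $M(u)\le M_Q+2d_1$.
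- The inequality for $\kappa$ gives $\kappa\le\kappa(0)+C\varepsilon\ln\alpha\le Cd_1$. This keeps the last condition in (6) strict.
- We now have $M(v)\le M_Q+2d_1$ and $E(v)\le Cd_1$. By (K1), evenness and local uniqueness of (5), $|b|+\|\xi\|_{H^1}\le d_0/2$ if $d_1$ is small enough.

It follows that

$$
\ln\lambda(s_*)\le C-c\sqrt{N_*}\,s_*\le-c'\alpha/\ln^3\alpha .
$$

Because $v$ is close to $Q$ in $L^2$, there is $c_1>0$ such that $|u|>c_1/\lambda$ on an area of at least $\lambda^2$. For $h$ in the stated range, $\lambda$ crosses the interval $[c_1/(2h),c_1/h]$. By (8), the crossing takes an $s$-time of at least $c$, and hence a $t$-time of at least $ch^{-2}$. Multiplying area by duration gives (12). ∎

## IV. OCCURRENCE AND STATISTICS OF BURSTS

Proposition 1 concerns prepared data. To find such data on the attractor, we construct a solution that enters the open set (11) and is bounded for all earlier times. Sections IV A–C concern the usual model, so $\mathcal Gu=gu$.

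The attraction between a soliton and its periodic images also drives the infinite-time NLS concentration constructed by Chen [13], following Martel and Raphaël [14]. Here we use it to obtain an unstable standing wave.

### A. A periodic array of solitons

Put $\|f\|_\omega^2=\omega^{-1}\|\nabla f\|^2+\|f\|^2$. For large $\omega$ there is a smooth family of positive even solutions $W=W_\omega$ of

$$
-\Delta W+\omega W=W^3
$$

on the unit torus, with

$$
\|W_\omega-\chi\sqrt\omega\,Q(\sqrt\omega\,\cdot)\|_\omega\le e^{-c\sqrt\omega}.\tag{16}
$$

This is the standard implicit function construction. On the torus of side $\sqrt\omega$, the cut-off ground state has an exponentially small residual. By (K2), the linearization there is uniformly invertible on even functions.

The operators

$$
L_+=-\Delta+\omega-3W^2,\qquad L_-=-\Delta+\omega-W^2
$$

inherit (K2). On even functions, $L_+$ is invertible with one negative eigenvalue, and $L_-\ge0$ has kernel spanned by $W$.

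Write a dot for $\partial_\omega$. Then

$$
L_+\dot W=-W,\qquad L_+W=-2W^3,\qquad (\dot W,W^3)=\tfrac12M(W).
$$

Uniform invertibility gives $\|\omega\dot W\|_\omega+\|\omega^2\ddot W\|_\omega\le C$. Since $(L_+^{-1}W^3,W^3)=-\frac12\|W\|_4^4<0$, we also have, uniformly for large $\omega$,

$$
(L_+\eta_1,\eta_1)+(L_-\eta_2,\eta_2)\ge c\omega\|\eta\|_\omega^2
\quad\text{if }(\eta,W^3)=(\eta,iW)=0.\tag{17}
$$

Outside balls of radius $C/\sqrt\omega$ about the lattice points, $W^2/\omega$ is as small as we please when $C$ is large. Compare $W$ from below with the Bessel function $K_0(\sqrt\omega|x|)$, and from above with a lattice sum of such functions with a slightly smaller decay rate. This gives

$$
\ln W_\omega(x)=-(1+o(1))\sqrt\omega\,|x|\tag{18}
$$

uniformly for $x$ in the cell $\Omega=[-\frac12,\frac12]^2$ with $|x|\ge\frac14$.

The normal derivative of $W$ vanishes on $\partial\Omega$. Multiplying its equation by $W+x\cdot\nabla W$ therefore yields

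$$
E(W)=-\frac14\oint_{\partial\Omega}\Big(\tfrac12|\nabla W|^2+\tfrac\omega2W^2-\tfrac14W^4\Big)\le-e^{-(1+o(1))\sqrt\omega}.\tag{19}
$$

Let $\mu(\omega)=M(W_\omega)-M_Q$. By (16), both $\mu$ and $E(W_\omega)$ decay exponentially in $\sqrt\omega$. Integrating $\partial_\omega E(W_\omega)=-\omega\dot\mu/2$ from infinity gives

$$
E(W_\omega)=-\tfrac12\omega\mu(\omega)-\tfrac12\int_\omega^\infty\mu .\tag{20}
$$

By (19), $\mu$ is not eventually zero. Maximizing $|\mu|e^{\omega^{1/4}}$ over half-lines, we find arbitrarily large $\omega_0$ such that $\mu_0=\mu(\omega_0)\ne0$ and

$$
|\mu(\omega)|\le|\mu_0|\,e^{\omega_0^{1/4}-\omega^{1/4}}\qquad(\omega\ge\omega_0).\tag{21}
$$

At $\omega_0$, the integral in (20) is $O(\omega_0^{3/4}|\mu_0|)$. Writing $E_0=E(W_{\omega_0})$, we conclude from (19)–(21) that

$$
\begin{gathered}
E_0=-(\tfrac12+o(1))\,\omega_0\mu_0,\qquad \dot\mu(\omega_0)<0,\\
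e^{-(1+o(1))\sqrt{\omega_0}}\le\mu_0\le e^{-c\sqrt{\omega_0}}.
\end{gathered}\tag{22}
$$

Below, $o(1)$ refers to $\omega_0\to\infty$. One sufficiently large $\omega_0$ is then fixed, independently of $\alpha$.

### B. The rotating wave and its unstable manifold

A solution $e^{i\omega t}U$ of (2) satisfies

$$
\omega U=(1-i\varepsilon)\Delta U+(1+i\varepsilon)|U|^2U-i\varepsilon gU .
$$

Write $U=X+i\varepsilon X'$, with $X$ and $X'$ real and $X'\perp W_{\omega_0}$. Divide the imaginary part of the equation by $\varepsilon$. At $\varepsilon=0$ the resulting system is solved by

$$
X=W_\omega,\qquad L_-X'=-\Delta W+W^3-gW,
$$

$$
g=\frac{\|\nabla W\|^2+\|W\|_4^4}{M(W)}=3\omega+\frac{8E(W)}{M(W)}.
$$

Its derivative in $(X,X',g)$ is triangular and invertible. We obtain $U(\varepsilon,\omega)\in H^2$ and $g(\varepsilon,\omega)$, smooth near $(0,\omega_0)$. Moreover,

$$
\partial_\omega g(0,\omega_0)=3-2\dot\mu\,\|W\|_4^4/M(W)^2>0.\tag{23}
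$$

Let $\mathcal L$ be the real-linear linearization of (2) about $U$ in the rotating frame. At $(0,\omega_0)$ we have $(L_+^{-1}W,W)=-\dot\mu/2>0$. Hence $L_-^{1/2}L_+L_-^{1/2}$ has exactly one negative eigenvalue on $W^\perp$. It follows that $\mathcal L$ has exactly one positive eigenvalue $\vartheta$, which is simple. This is the usual slope criterion for instability [15].

The map $\mathcal L:H^2\to L^2$ is norm continuous in $(\varepsilon,\omega)$. So $\vartheta$ and its eigenfunction $Y_1$ persist continuously.

The resolvents $(k\vartheta-\mathcal L)^{-1}$, for integers $k\ge2$, are bounded on $H^2$ uniformly in $k$ and in nearby parameters. For finitely many $k$ this follows by continuity. For large $k$ it holds because $\mathcal L$ is a uniformly bounded perturbation of $(i+\varepsilon)\Delta$, which generates contractions on $H^2$.

Seek a solution of (2) in the form

$$
u=e^{i\omega t}\Big(U+\sum_{k\ge1}z^kY_k\Big),\qquad z=\pm z_0e^{\vartheta t},\quad t\le0.\tag{24}
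$$

For $k\ge2$, $(k\vartheta-\mathcal L)Y_k$ must equal the coefficient of $z^k$ in the quadratic and cubic terms. Since $H^2$ is an algebra, the norms $\|Y_k\|_{H^2}$ are majorized by the Taylor coefficients of the analytic solution of $f=Cz+C(f^2+f^3)$ with $f(0)=0$.

Thus, for a fixed small $z_0$, (24) defines solutions that are bounded for $t\le0$. Their values at $t=0$ depend continuously on $(\varepsilon,\omega)$ in $H^2$.

### C. Collapse on the unstable manifold

**Proposition 2.** *Let $(\varepsilon,\omega)=(0,\omega_0)$. For one choice of sign, the NLS solution (24) satisfies (11) at some finite time, with $g=g(0,\omega_0)$ and some $b_0>0$.*

*Proof.* Letting $t\to-\infty$ shows that this solution has mass $M_Q+\mu_0$ and energy $E_0$. Decompose it with a time-dependent frequency:

$$
u=e^{i\gamma}(W_{\omega(t)}+\eta),\qquad(\eta,W^3)=(\eta,iW)=0 .
$$

The value of $E+\omega M/2$ at $u$ exceeds its value at $W_\omega$ by

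$$
D(\omega)=\tfrac12\int_{\omega_0}^\omega(\mu_0-\mu).
$$

Indeed, this difference vanishes at $\omega_0$ and has the stated derivative. Expansion about $W_\omega$ and (17) give

$$
\|\eta\|_\omega^2\le CD(\omega)/\omega.\tag{25}
$$

The derivative of $\omega$ with respect to $z$ at $z=0$ is nonzero. Otherwise (25) would give $\eta=O(z^2)$, and $Y_1$ would be a multiple of the neutral mode $iW$. Choose the sign so that $\omega(t)>\omega_0$ for very negative $t$.

A return to $\omega_0$ would force $\eta=0$, making $u$ the standing wave itself. Hence $\omega(t)>\omega_0$ throughout. By (21) and (25),

$$
\|\eta\|_\omega^2\le C\mu_0.\tag{26}
$$

The decomposition therefore persists, and the solution continues as long as $\omega(t)$ is bounded. We follow it through three stages.

*Stage 1: leaving the standing wave.* The remainder satisfies

$$
\eta_t=-\omega_t\dot W-i(\gamma_t-\omega)(W+\eta)-i\big(L_+\eta_1+iL_-\eta_2-\mathcal N\big),
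$$

where $|\mathcal N|\le C(W|\eta|^2+|\eta|^3)$. Differentiate the orthogonality conditions and use $(L_+\eta_1,W)=-2(\eta_1,W^3)=0$. This gives

$$
|\omega_t|\le C\omega^2\|\eta\|_\omega,\qquad|\gamma_t-\omega|\le C\omega\|\eta\|_\omega^2 .
$$

Put $\Pi=\omega(\eta,i\dot W)$. Using $L_+\dot W=-W$ and then conservation of mass, we find

$$
\begin{aligned}
\Pi_t&=\omega(\eta_1,W)+O(\omega\|\eta\|_\omega^2)\\
&=\tfrac\omega2(\mu_0-\mu(\omega))+O(\omega\|\eta\|_\omega^2).
\end{aligned}
$$

Let $0<d<1$ and $\omega_0<\omega\le(1+d)\omega_0$. By (21),

$$
\mu_0-\mu(\omega)\ge c\mu_0\min\{1,(\omega-\omega_0)\omega_0^{-3/4}\},\qquad D\le(\omega-\omega_0)\mu_0 .
$$

So (25) implies

$$
\|\eta\|_\omega^2\le C(d+\omega_0^{-1/4})(\mu_0-\mu(\omega)).
$$

Fix $d$ to be a sufficiently small absolute constant. Then

$$
\Pi_t\ge\tfrac\omega4(\mu_0-\mu(\omega))>0,\qquad \Pi_t\ge c\Pi^2 .
$$

Since $\Pi(-\infty)=0$, $\Pi$ is positive. It is also bounded. Therefore $\omega(t)$ reaches $(1+d)\omega_0$ in finite time.

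*Stage 2: reaching $\omega=\omega_0^2$.* We use a periodic virial weight, as in [16]. Fix $\nu\in(0,\frac14)$ with $(1-2\nu)\sqrt{1+d/2}>1$. Choose a smooth, even, nonnegative function $\psi$ of period one, with $\psi''\le2$ and $\psi(x)=x^2$ for $|x|\le\frac12-\nu$. Let

$$
V=\int(\psi(x_1)+\psi(x_2))|u|^2 .
$$

The virial identity gives

$$
\begin{aligned}
V_{tt}&=\sum_j\int4\psi''(x_j)|\partial_ju|^2-\psi''''(x_j)|u|^2-\psi''(x_j)|u|^4\\
&\le16E_0+C_\nu\int_{|x|\ge1/2-\nu}(|u|^2+|u|^4).
\end{aligned}
$$

Suppose that $(1+d/2)\omega_0\le\omega\le\omega_0^2$. By (18) and (22), $W^2=o(\mu_0)$ on the domain of the last integral. By (26),

$$
\|\eta\|^2\le C\mu_0,\qquad \|\eta\|_4^4\le C\omega\mu_0^2=o(\mu_0).
$$

Since $|E_0|/\mu_0\to\infty$, we obtain $V_{tt}\le8E_0<0$. In the same range, (16) and (26) give

$$
V=(\|yQ\|^2+o(1))/\omega .
$$

Thus $V$ decreases over the last passage from $(1+d/2)\omega_0$ to the first arrival at $(1+d)\omega_0$. By concavity, $V_t<0$ at that arrival and afterwards. So $\omega$ cannot return to $(1+d/2)\omega_0$. Because $V\ge0$, it must reach $\omega_0^2$ at a finite time $t_2$.

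*Stage 3: entering the set (11).* Suppose that $\omega\ge\omega_0^{3/2}$. By (16), (22) and (26), the decomposition (5) exists, with

$$
\lambda^2\omega=1+o(1),\qquad|b|+\|\xi\|_{H^1}\le C\sqrt{\mu_0},\qquad m_{\rm out}\le C\mu_0 .
$$

Since $g\le4\omega_0$, the conditions (6) hold. By (7), $E(w)\le E_0/2$.

As long as also $\lambda\ge e^{-\omega_0}$, we have $\mathfrak r=o(\lambda^2|E_0|)$. To see this, note that $\Gamma\le\exp(-ce^{c\sqrt{\omega_0}})$ and $\lambda^{-2}e^{-c/\lambda}\le e^{-c'\omega_0^{3/4}}$, while $|E_0|\ge e^{-2\sqrt{\omega_0}}$. Lemma 1 now gives

$$
b_s\ge c(\|\xi\|_*^2+\lambda^2|E_0|),\qquad|\sigma_s+b|\le\tfrac14|b|+Cb_s.\tag{27}
$$

Consider the last passage from $\omega_0^{3/2}$ to $\omega_0^2$, ending at $t_2$. If $b\le0$ throughout it, then (27) makes $\sigma+Cb=\ln\lambda+o(1)$ nondecreasing. This is impossible, since $\lambda$ falls by a factor of about $\omega_0^{1/4}$. As $b$ is increasing, we conclude that $b(t_2)>0$.

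After $t_2$, $b$ keeps increasing and

$$
(\sigma-Cb)_s\le-\tfrac34b(t_2).
$$

Hence $\lambda\le2\lambda(t_2)$, the estimates remain valid, and $\lambda$ reaches $e^{-\omega_0}$ at a finite time $t_3$.

By (8), $\lambda$ is comparable to $1/\omega_0$ during the first unit of $s$-time after $t_2$. So (27) and (22) give

$$
b(t_3)\ge c\omega_0^{-2}|E_0|\ge e^{-2\sqrt{\omega_0}} .
$$

At $t_3$ we thus have $E_+(u)=0$ and

$$
\lambda^2(1+g)\le5\omega_0e^{-2\omega_0}=o(b^2).
$$

The other conditions in (11) hold because $\mu_0=o(1)$. ∎

### D. The amplitude distribution

*Lower bounds in Theorem 1.* Fix $\omega_0$ and the time $t_3$ from Proposition 2. The semigroups $e^{t(i+\varepsilon)\Delta}$ are contractions on $H^2$ and converge strongly as $\varepsilon\to0$. By Duhamel's formula, the solutions (24) therefore converge in $H^2$ up to time $t_3$ as $(\varepsilon,\omega)\to(0,\omega_0)$.

The conditions (11) are open. They consequently hold at $t_3$ on a fixed neighbourhood of $(0,\omega_0)$, with a fixed $b_0$ and with $\lambda$ bounded above and below.

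By (23), there is a fixed interval $[\ell_1,\ell_2]$ with $\ell_1<\ell_2$ and the following property. For each $\ell$ in it and each small $\varepsilon$, some $\omega$ in this neighbourhood has $g(\varepsilon,\omega)=\ell^2$.

Every sufficiently large $L$ is an integer multiple of some $\ell\in[\ell_1,\ell_2]$. Undoing the scaling gives an $L$-periodic solution of (1) that is bounded for all real times. It therefore lies in $\mathcal A$.

Move the origin of time to $t_3$ and apply Proposition 1. In the original variables the resulting time interval has length $O(\ln\alpha/\alpha)<1$. Hence

$$
F_1(h)\ge\frac{\ell^2}{\alpha}\,c\,(\ell h)^{-4}
$$

throughout the stated range. This proves (b), and with it the lower bound in (a). ∎

The factor $1/\alpha$ is optimal up to logarithms. We have $\int_0^\infty4h^3F_1(h)\,dh\le\frac32$. So a bound $F_1\ge kh^{-4}$ over the whole range in (b) forces $k\le C\ln^3\alpha/\alpha$.

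*Lower bound in Theorem 2.* Use (2) with $\ell=L$, and rescale the kicks in the same way. By (4), there is a ball $B_R\subset H^1$, independent of $\alpha$ and $r$, in which the solution spends at least half of its time on average.

Fix $b_1\in(0,d_1/2)$ so small that

$$
M(Q_{b_1})<M_Q+d_1/2,\qquad E(Q_{b_1})<d_1b_1^2/8 .
$$

Put $u_*=\lambda_*^{-1}Q_{b_1}(\cdot/\lambda_*)$. Consider even perturbations $f$ with $\|f\|\le\tau$ and $\|f\|_{H^1}\le2R+1$. After rescaling by $\lambda_*$, their $H^1$ norm is $O(\tau+\lambda_*(R+1))$. For sufficiently small fixed $\tau$ and $\lambda_*$, every $u_*+f$ therefore satisfies (11) with $b_0=b_1/2$.

By compactness, finitely many $L^2$ balls of radius $\tau/2$, with centres $f_j\in B_R$, cover $B_R$. Suppose that the state before a kick is in $B_R$ and in the $j$th ball. Then any kick with

$$
\|Z-(u_*-f_j)\|_{H^1}\le\tau/2
$$

produces one of the states $u_*+f$. Full support gives these finitely many events probabilities of at least some $q_0>0$, independent of $\alpha$ and $r$.

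With probability at least $e^{-1}$, no further kick arrives during the next unit of time. For large $T$, the expected number of such successful kicks before $T-1$ is at least $rq_0(T-1)/(2e)$. Their bursts occupy disjoint time intervals. By Proposition 1, each contributes at least $c\alpha^{-1}h^{-4}$ to $TF_T(h)$. Dividing by $T$ completes the proof. ∎

## V. CONCLUSION

Near the NLS limit, the attractor of the usual CGL equation on a large fixed periodic square contains bursts of height $\exp(\alpha^{1-o(1)})$, and none higher than $\exp(C_L\alpha)$. The large excursions proposed in [6] therefore exist, at essentially the size that the upper bounds allow. The single-collapse law suggested in [2], with cumulative tail $h^{-4}$, holds as a lower bound over this range. The mass balance supplies an upper bound with the same exponent.

The lower bounds use the numerically assisted spectral property (K4), as does the Merle–Raphaël theory of two-dimensional collapse. The constants $\alpha_0$ and $L_0$ are not explicit, so our results do not contradict the fit of [1] over modest amplitudes at $\alpha=30$.

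Two questions remain open. One is the factor $\ln^3\alpha$ between the bounds on $\ln H$. The other is how often a typical trajectory without noise produces a giant burst. Theorem 1 establishes that these bursts belong to the attractor, whereas the recurring bursts counted in Theorem 2 are seeded by the kicks.
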